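\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gaW}{\gamma_\A^{\mathrm{W}}}
\newcommand{\gaM}{\gamma_\A^{\mathrm{M}}}
\newcommand{\gaK}[1]{\gamma_\A^{\mathrm{K},#1}}
\newcommand{\la}{\ell_\A}

\title{On finite analogues of Euler's constant\\ and Newton interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaneko, Matsusaka, and Seki expressed the finite analogues of Mascheroni's and Kluyver's series for Euler's constant by Wilson and Fermat quotients. We show that all these formulas are obtained by differentiating the Newton expansion of one polynomial, $((x+1)^p-(x+1))/p$, at a non-negative integer. The proof uses no arithmetic beyond the theorems of Fermat and Wilson.
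\end{abstract}

\section{Introduction}

Among the many series for Euler's constant $\gamma$ (see the survey~\cite{Lag}) is the family
\begin{equation}\label{eq:real}
\gamma=m!\sum_{n=1}^\infty\frac{|G_n|}{n(n+1)\cdots(n+m)}+H_m-\log(m+1),
\end{equation}
due to Mascheroni~\cite{Mas} for $m=0$ and to Kluyver~\cite{Klu} for $m\ge1$. Here $H_m=\sum_{j=1}^m1/j$, with $H_0=0$, and the Gregory coefficients $G_n$ are given by
\[
\frac{t}{\log(1+t)}=\sum_{n=0}^\infty G_nt^n .
\]

Truncating such a series and reducing it modulo each large prime $p$ produces an element of the $\Q$-algebra
\[
\A\coloneqq\Bigl(\prod_p\Z/p\Z\Bigr)\Big/\Bigl(\bigoplus_p\Z/p\Z\Bigr),
\]
familiar from the theory of finite multiple zeta values~\cite{KZ}. Kaneko, Matsusaka, and Seki~\cite{KMS} did this for~\eqref{eq:real}. Their main theorem compares the resulting elements with another analogue of $\gamma$, the one formed by the Wilson quotients: each difference is an explicit rational combination of $1$ and finite logarithms.

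Their proof treats $m=0$ first, by means of Stirling numbers and a congruence of Eisenstein. It then determines $G_{p-k}$ modulo $p$ by a second computation with Stirling numbers, and reaches $m\ge1$ through two identities involving binomial coefficients and harmonic numbers. Matsusaka, Miyazaki, and Yara~\cite[\S3]{MMY} extended the theorem to Gregory polynomials and gave the simplest earlier proof known to us. They retain Stirling numbers and Eisenstein's congruence for $m=0$. The case $m\ge1$ is reduced to this one by $m$ summations by parts, after which the boundary terms are evaluated and a double sum is rearranged.

Our purpose is to give a proof in which none of these steps is needed. We expand $((x+1)^p-(x+1))/p$ in the basis $\binom xk$ and differentiate at $x=m$. The terms with $k\le m$ give the finite logarithms, those with $m<k<p$ give the truncated series, and the term $k=p$ gives the Wilson quotient. All $m\ge0$ are handled by the same computation, and the coefficients come out in closed form.

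We recall the theorem in \S\ref{sec:statement} and prove it in \S\S\ref{sec:newton}--\ref{sec:proof}. In \S\ref{sec:shift} we obtain the extension of~\cite{MMY} by shifting the variable.

\section{Three analogues of $\gamma$, Wilson, Mascheroni and Kluyver}\label{sec:statement}

From now on $p$ is an odd prime. A congruence with no stated modulus is taken modulo $p\Z_{(p)}$, coefficientwise in the case of polynomials. Put
\[
W_p\coloneqq\frac{(p-1)!+1}{p},\qquad \ell_p(x)\coloneqq\frac{x^p-x}{p},
\]
and $\la(x)\coloneqq(\ell_p(x)\bmod p)_p\in\A$ for $x\in\Q$. For $x\neq0$ this equals $x\log_\A(x)$, where $\log_\A(x)$ is the finite logarithm formed by the Fermat quotients $(x^{p-1}-1)/p$.

Since $t/\log(1+t)=\int_0^1(1+t)^x\,dx$, we have the classical formula
\begin{equation}\label{eq:integral}
G_n=\int_0^1\binom xn\,dx .
\end{equation}
It shows that $|G_n|=(-1)^{n-1}G_n$ for $n\ge1$, and that $G_n\in\Z_{(p)}$ for $n\le p-2$.

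\begin{definition}[\cite{KMS}]\label{def}
With $m\ge1$, set
\begin{gather*}
\gaW\coloneqq(W_p\bmod p)_p,\qquad
\gaM\coloneqq\left(\sum_{n=1}^{p-2}\frac{|G_n|}{n}\bmod p\right)_p,\\
\gaK{m}\coloneqq\left(m!\sum_{n=1}^{p-m-1}\frac{|G_n|}{n(n+1)\cdots(n+m)}\bmod p\right)_p+H_m-\la(m+1).
\end{gather*}
\end{definition}

\begin{theorem}[{Kaneko--Matsusaka--Seki~\cite[\S2 and \S4]{KMS}}]\label{thm:main}
In $\A$,
\begin{equation}\label{eq:M}
\gaM=\gaW+\la(2)-1,
\end{equation}
and, for every $m\ge1$,
\begin{equation}\label{eq:K}
\gaK{m}=\gaW-1+(H_m-1)\la(m+1)+\sum_{j=1}^{m-1}(-1)^{m-j}\binom mj\frac{\la(j+1)}{m-j}.
\end{equation}
\end{theorem}

We shall prove the underlying congruences for every odd prime $p\ge m+2$, where \eqref{eq:M} counts as the case $m=0$.

\section{One expansion, Newton and Gregory}\label{sec:newton}

Let $\Delta g(x)\coloneqq g(x+1)-g(x)$, so that $\Delta\binom xk=\binom x{k-1}$ for $k\ge1$. We consider the polynomial $f(x)\coloneqq\ell_p(x+1)$ and its Newton expansion
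\begin{equation}\label{eq:newton}
f(x)=\sum_{k=0}^{p}c_k\binom xk,\qquad c_k=(\Delta^kf)(0).
\end{equation}
The $c_k$ are integers, because $f$ takes integer values on $\Z$. We have $c_1=\ell_p(2)$, and the leading coefficients in~\eqref{eq:newton} give $c_p=(p-1)!$. Note also that
\begin{equation}\label{eq:fprime}
f'(x)=(x+1)^{p-1}-\frac1p .
\end{equation}

\begin{lemma}\label{lem}
For $2\le k\le p-1$, we have $c_k\equiv-G_{p-k}$.
\end{lemma}

\begin{proof}
We start from
\begin{equation}\label{eq:indicator}
\binom{x}{p-1}\equiv1-(x+1)^{p-1}.
\end{equation}
Indeed, over $\Z/p\Z$ both sides are polynomials of degree $p-1$ which vanish at $0,\dots,p-2$ and equal $1$ at $p-1$. Apply $\Delta^{k-1}$, which kills constants and commutes with differentiation. By~\eqref{eq:fprime}, the result is
\[
\binom{x}{p-k}\equiv-(\Delta^{k-1}f)'(x).
\]
Both sides have degree $p-k\le p-2$, so integration over $[0,1]$ introduces no denominator divisible by $p$ and preserves the congruence. By~\eqref{eq:integral}, it gives $G_{p-k}\equiv-(\Delta^kf)(0)=-c_k$.
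\end{proof}

\begin{remark}
As $c_k=\sum_{j=0}^k(-1)^{k-j}\binom kj\ell_p(j+1)$, the lemma is the formula for $G_{p-k}$ in~\cite[Theorem~3.2]{KMS}, which is thus reproved as well. The idea of descending from the index $p-1$ to $p-k$ by differences is taken from~\cite[\S3.2]{MMY}, where~\eqref{eq:integral} and the values of $\binom{x}{p-1}$ modulo $p$ also appear. There the differences are taken after integration, so the Gregory polynomial of index $p-1$, which is not $p$-integral, has to be evaluated first. Taking them before integration avoids this.
\end{remark}

\section{One derivative, Lagrange}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0\le m\le p-2$. We differentiate~\eqref{eq:newton} at $x=m$, dividing the sum into three parts.

\medskip
1) \emph{The terms $k\le m$.} Their sum $P(x)$ has degree at most $m$. It agrees with $f$ at $0,\dots,m$, since the other terms vanish there. Lagrange's formula therefore gives
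\[
P(x)=\sum_{j=0}^m\ell_p(j+1)\prod_{\substack{0\le i\le m\\ i\ne j}}\frac{x-i}{j-i}.
\]
The product with $j=m$ has derivative $H_m$ at $x=m$. For $j<m$, the product has the factor $x-m$ and the denominator $(-1)^{m-j}j!\,(m-j)!$, and its other factors contribute $m!/(m-j)$ at $x=m$. Hence
\begin{equation}\label{eq:low}
P'(m)=H_m\,\ell_p(m+1)+\sum_{j=0}^{m-1}(-1)^{m-j}\binom mj\frac{\ell_p(j+1)}{m-j}.
\end{equation}

2) \emph{The terms $m<k<p$.} For any $k>m$, the polynomial $\binom xk$ has the factor $x-m$, so its derivative at $x=m$ is
\[
d_k\coloneqq(-1)^{k-m-1}\frac{m!\,(k-m-1)!}{k!}=\frac{(-1)^{k-m-1}\,m!}{k(k-1)\cdots(k-m)}.
\]
Writing $k=p-n$ with $1\le n\le p-m-1$, we get
\begin{equation}\label{eq:middle}
d_{p-n}\equiv\frac{(-1)^{n-1}\,m!}{n(n+1)\cdots(n+m)}.
\end{equation}

3) \emph{The term $k=p$.} Its derivative is $c_pd_p=u/p$, where $u\coloneqq(-1)^m\,m!\,(p-m-1)!$. Now
\[
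(p-1)!=u\prod_{j=1}^m\Bigl(1-\frac pj\Bigr)\equiv u-puH_m\pmod{p^2}.
\]
In particular $u\equiv-1$ by Wilson's theorem. Thus $(p-1)!\equiv u+pH_m\pmod{p^2}$, that is,
\begin{equation}\label{eq:top}
c_pd_p+\frac1p\equiv W_p-H_m .
\end{equation}

By~\eqref{eq:fprime} and Fermat's theorem, $f'(m)+1/p=(m+1)^{p-1}\equiv1$. Adding the three parts, we obtain
\begin{equation}\label{eq:master}
1\equiv P'(m)+m!\sum_{n=1}^{p-m-1}\frac{(-1)^{n-1}c_{p-n}}{n(n+1)\cdots(n+m)}+W_p-H_m .
\end{equation}
Lemma~\ref{lem} says that $(-1)^{n-1}c_{p-n}\equiv-|G_n|$ for $1\le n\le p-2$. If $m\ge1$, this covers every term of the sum, and~\eqref{eq:master} becomes
\[
m!\sum_{n=1}^{p-m-1}\frac{|G_n|}{n(n+1)\cdots(n+m)}+H_m\equiv W_p-1+P'(m).
\]
Subtracting $\ell_p(m+1)$ and inserting~\eqref{eq:low}, where $\ell_p(1)=0$, gives~\eqref{eq:K}. If $m=0$, then $P'(0)=0$, and there is one more term, for $n=p-1$, namely $-c_1/(p-1)\equiv\ell_p(2)$. So
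\[
\sum_{n=1}^{p-2}\frac{|G_n|}{n}\equiv W_p+\ell_p(2)-1,
\]
which gives~\eqref{eq:M}.
\end{proof}

\begin{remark}
The individual computations above are not new. Formula~\eqref{eq:low} is the backward differentiation formula of numerical analysis. The numbers $d_k$ occur in~\cite[\S4]{KMS}, where the binomial series is differentiated with respect to its exponent. The congruence~\eqref{eq:top} is a form of the familiar $(-1)^m\binom{p-1}{m}\equiv1-pH_m\pmod{p^2}$, also used there; see~\cite[\S3]{Mor} as well. What we add is that they are the three parts of a single derivative.
\end{remark}

\begin{remark}
The proof offers answers to two questions raised in~\cite[\S3 and \S4]{KMS}. The first is why the formulas contain $\la$ rather than $\log_\A$. The Gregory coefficients are, modulo $p$ and up to sign and order, the Newton coefficients of $\ell_p(x+1)$, because $\ell_p$ is a primitive of $x^{p-1}-1/p$.

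The second is why the sum defining $\gaM$ ends at $p-2$, while the one defining $\gaK{m}$ ends at $p-m-1$. In~\eqref{eq:master} the upper limit is $p-m-1$ for all $m\ge0$, but the term $n=p-1$ lies outside the range of Lemma~\ref{lem}. That term is the $\la(2)$ in~\eqref{eq:M}. If one defines $\gaK{0}$ with $-c_1$ in place of the non-$p$-integral number $G_{p-1}=(-1)^{p-2}|G_{p-1}|$, then $\gaK{0}=\gaW-1$, and~\eqref{eq:K} holds for $m=0$ too.
\end{remark}

\section{A postlude, Gregory polynomials}\label{sec:shift}

For $a\in\Q$, let $G_n(a)\coloneqq\int_0^1\binom{x+a}{n}\,dx$ be the value at $a$ of the $n$th Gregory polynomial. Following~\cite{MMY}, define $\gaM(a)$ and $\gaK{m}(a)$ as in Definition~\ref{def}, with $(-1)^{n-1}G_n(a)$ in place of $|G_n|$ and $\la(a+m+1)$ in place of $\la(m+1)$. Let $\delta(a)$ be $1$ if $a=-1$ and $0$ otherwise.

\begin{theorem}[{Matsusaka--Miyazaki--Yara~\cite[\S3.2]{MMY}}]
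For $a\in\Q$ and $m\ge1$,
\begin{align*}
\gaM(a)&=\gaW+\la(a+2)-\la(a+1)+\delta(a)-1,\\
\gaK{m}(a)&=\gaW+\delta(a+m)-1+(H_m-1)\la(a+m+1)\\
&\qquad+\sum_{j=0}^{m-1}(-1)^{m-j}\binom mj\frac{\la(a+j+1)}{m-j}.
\end{align*}
\end{theorem}

\begin{proof}
Take $p$ large, so that $a\in\Z_{(p)}$, and use $f(x)=\ell_p(x+a+1)$ in~\eqref{eq:newton}. Then all $c_k$ lie in $\Z_{(p)}$, with $c_1=\ell_p(a+2)-\ell_p(a+1)$ and $c_p=(p-1)!$. Substituting $x+a$ for $x$ in~\eqref{eq:indicator}, the proof of Lemma~\ref{lem} gives $c_k\equiv-G_{p-k}(a)$ for $2\le k\le p-1$.

In \S\ref{sec:proof}, each value $\ell_p(j+1)$ in~\eqref{eq:low} is replaced by $\ell_p(a+j+1)$, while~\eqref{eq:middle} and~\eqref{eq:top} are unchanged. The left-hand side of~\eqref{eq:master} becomes $(a+m+1)^{p-1}$, which is congruent to $1-\delta(a+m)$ for large $p$. The cases $m=0$ and $m\ge1$ of~\eqref{eq:master} are now the two formulas.
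\end{proof}

\end{document}
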